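\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\WW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title{On finitely presented branched Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field of characteristic $p>0$ we construct a finitely presented self-similar Lie algebra that is isomorphic to its own wreath product with a Jacobson--Witt algebra. It is regularly branched, contracting and just infinite, and it has polynomial growth. Every self-similar Lie algebra generated by a finite dimensional state-closed subspace on which the virtual endomorphism is nilpotent embeds in such an algebra. This applies to the algebras of Petrogradsky, Shestakov and Zelmanov. We also prove that no Lie algebra containing a regularly weakly branched one is of homological type $FP_{2p-1}$.
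\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and let $X$ be one of the algebras
$$O_n=k[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p),\qquad n\geq 1.$$
A self-similar structure with alphabet $X$ on a Lie $k$-algebra $L$ is a homomorphism
$$\psi:L\to L\wr \Der X=(X\otimes L)\rtimes \Der X .$$
It makes $L$ act on all tensor powers $X^{\otimes j}$, and it is called {\bf faithful} if no non-zero element acts trivially on all of them. A recurrent transitive self-similar Lie algebra is {\bf regularly weakly branched} if $X\otimes K\subseteq\psi(K)$ for some ideal $K\neq0$, and {\bf regularly branched} if $K$ can be chosen of finite codimension. The remaining definitions are recalled in Section \ref{prel}. All Lie algebras and presentations in this paper are ordinary, not restricted.

These notions are due to Bartholdi \cite{Bartholdi}. They are modelled on the groups of Grigorchuk and Gupta--Sidki, and they give a common framework for the Lie algebras of those groups and for the examples of Petrogradsky \cite{Petr} and Shestakov--Zelmanov \cite{SZ}. In all these examples $X=O_1$. Futorny, Kochloukova and Sidki \cite{FKS} studied the alphabets $O_n$, allowed non-abelian images of $L$ in $\Der X$, and developed the virtual endomorphism $\theta$ attached to $\psi$.

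Branching and finite presentability are hard to combine, because a relation on one level produces relations on all deeper levels. The Grigorchuk group is defined by the iterates of finitely many relations under a substitution \cite{Lys}. The same holds for a large class of branch groups \cite{BartL}, and whether a branch group can be finitely presented is a well known question, see \cite{BGS}. For Lie algebras, \cite[Theorem D]{FKS} gives contracting recurrent self-similar algebras of type $FP_m$ when $p>m$, but they are metabelian and are shown there not to be regularly weakly branched. Kochloukova and Petrogradsky \cite{KP} later proved that the Fibonacci Lie algebra of \cite{Petr} and the related just infinite self-similar Lie algebra are not finitely presented. We know of no earlier example of a finitely presented regularly weakly branched Lie algebra.

Our main result is that finite presentability is compatible with the strongest possible form of branching.

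\bigskip
{\bf Theorem A} {\it Let $k$ be a field of characteristic $p>0$ and let $X=O_n$ with $n$ sufficiently large. Then there is a faithful $\psi$-self-similar Lie algebra $L$ with alphabet $X$ such that

a) $L$ is finitely presented;

b) $\psi:L\to L\wr\Der X$ is an isomorphism, and $L$ is recurrent, transitive and regularly branched;

c) $L$ is contracting and all its elements are finite state;

d) the non-zero ideals of $L$ are the $X^{\otimes j}\otimes L$, $j\geq0$; in particular $L$ is just infinite and residually finite dimensional;

e) the Gelfand--Kirillov dimension of $L$ is $\frac n2\log_2p$, which is irrational if $p$ is odd.}

\bigskip
The construction also gives an embedding theorem. The Grigorchuk group embeds in a finitely presented ascending HNN extension \cite{Grig}, but that extension is no longer a branch group. Here the larger algebra stays branched and of polynomial growth. We extend the virtual endomorphism to a linear map on the whole algebra: if $\psi(h)=\sum_i f_i\otimes h_i+w$ with $w\in\Der X$, then $\theta(h)=\sum_i f_i(0)h_i$.

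\bigskip
{\bf Theorem B} {\it Let $H$ be a faithful $\psi$-self-similar Lie algebra with alphabet $O_m$. Assume that $H$ is generated by a finite dimensional subspace $V$ such that

1. $\psi(V)\subseteq (O_m\otimes V)\oplus\Der O_m$;

2. $\theta^\nu(V)=0$ for some $\nu\geq 1$.

Then $H$ embeds in a Lie algebra $L$ that has all the properties listed in Theorem A.}

\bigskip
For example, Theorem B applies to the algebra generated by $d$ and $v$ with
$$\psi(d)=\partial/\partial x,\qquad \psi(v)=1\otimes d+x^{p-1}\otimes v,$$
since $\theta(v)=d$ and $\theta(d)=0$. This algebra contains the two-generator algebras of \cite{Petr} and \cite{SZ}. More generally, condition 2 follows from condition 1 whenever $H$ is positively graded with dilation $\lambda>1$ in the sense of \cite{Bartholdi}, because then $\theta$ divides degrees by $\lambda$.

In contrast with the examples of \cite{FKS}, which are not branched, it is branching itself that limits the higher finiteness properties.

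\bigskip
{\bf Theorem C} {\it Let $H$ be a faithful $\psi$-self-similar Lie algebra with alphabet $X=O_n$, and suppose that $X\otimes K\subseteq\psi(K)$ for some ideal $K\neq0$ of $H$. Then $H_{2p-1}(M,k)$ is infinite dimensional for every Lie algebra $M$ containing $H$. In particular $M$ is not of type $FP_{2p-1}$.}

\bigskip
Thus for $p=2$ finite presentability cannot be improved to $FP_3$ in Theorem A, or in Theorem B. For odd $p$ we do not decide the types $FP_3,\ldots,FP_{2p-2}$. Our method needs a large alphabet, and it leaves open the case $X=O_1$.

The algebra $L$ is constructed in Section \ref{constr}, and its finite presentability is proved in Section \ref{fp}. The presentation simulates itself. There is one finite system of equations, and the defining relations say that several tuples of generators solve it. The states of one of these tuples run through all the tuples, including itself, so the relations imply their own copies one level down. Self-simulation of this kind goes back to Kleene's recursion theorem and is familiar from the cellular automata of G\'acs \cite{Gacs} and the tile sets of Durand, Romashchenko and Shen \cite{DRS}. A second difficulty is special to Lie algebras. Two subgroups commute as soon as their generators do, whereas $X$-bilinearity of a bracket does not pass from generators to their products. We obtain it by an induction that uses two levels at once. Theorems A and B are deduced in Section \ref{AB}, and Theorem C is proved in Section \ref{fpn}.

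{\bf Notation} For $u\in U(L)$ and $c\in L$ we write $u\circ c$ for the adjoint action of $u$ on $c$. For a variable $x$ we write $\partial_x=\partial/\partial x$. All tensor products are over $k$.

\section{Preliminaries}\label{prel}

\subsection{The universal self-similar Lie algebra}\label{univ}

Let $X=O_n$ and $W=\Der X$. Denote by $\fn$ the ideal of $X$ generated by the variables, so that $\fn^{n(p-1)+1}=0$, and put $\xi=x_1^{p-1}\cdots x_n^{p-1}$. The Lie algebra $W$ is simple if $n\geq2$ \cite[Ch.~4]{SF}. The bracket of $L\wr W$ extends that of $W$ by
\begin{equation}\label{wreath}
[f\otimes c,g\otimes c']=fg\otimes[c,c'],\qquad [w,f\otimes c]=-[f\otimes c,w]=w(f)\otimes c .
\end{equation}

We use the following facts from \cite[Section 2]{Bartholdi} and \cite[Section 2.4]{FKS}. The space $\WW=\prod_{j\geq0}X^{\otimes j}\otimes W$ is a Lie algebra, and splitting off the factor $j=0$ identifies it with $(X\otimes\WW)\rtimes W$. It acts on $X^{\otimes j}$ by derivations, with kernel $X^{\otimes j}\otimes\WW$, and these kernels have zero intersection. A self-similar structure on $L$ gives, by iteration, a homomorphism $L\to\WW$ compatible with $\psi$, which is injective exactly when $L$ is faithful. We therefore regard faithful self-similar Lie algebras as subalgebras $L$ of $\WW$ with $L\subseteq(X\otimes L)\oplus W$, the map $\psi$ being the inclusion.

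\subsection{Some definitions}

Every $c\in\WW$ is uniquely of the form
$$c=w+\sum_f f\otimes c_f,$$
where $w\in W$ and $f$ runs over the monomials of $X$. The elements $c_f$ are the {\bf states} of $c$, and $\theta(c)=c_1$. For a subspace $Y$ let $S(Y)$ be the span of the states of its elements. An element is {\bf finite state} if it lies in a finite dimensional $Y$ with $S(Y)\subseteq Y$.

A faithful self-similar Lie algebra $L$ is {\bf contracting} if it has a finite dimensional subspace which, for every $c\in L$, contains $S^j(kc)$ for all large $j$. It is {\bf recurrent} if $\theta$ maps $L\cap(X\otimes L)$ onto $L$, and {\bf transitive} if $\xi^{\otimes j}$ generates the $L$-module $X^{\otimes j}$ for every $j$. In \cite{Bartholdi} and \cite{FKS} transitivity and branching are formulated for alphabets in one variable; we use the same definitions for every $O_n$.

\subsection{Two facts about the module $X$}

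\begin{lemma}\label{modules}
a) Let $\varphi_f:X\to M$ be homomorphisms of $W$-modules, indexed by the monomials $f$ of $X$. Then the submodule generated by $\sum_f\varphi_f(f)$ contains $\varphi_f(1)$ for every $f$, and contains $\varphi_f(X)$ for every $f\neq1$.

b) Let $R$ be a commutative $k$-algebra with $1$, let $A=R\otimes X$, and let $y,y'$ be distinct variables of $X$. Then $A\otimes A$ is generated by $y\otimes y'$ as a module over the Lie $k$-algebra $R\otimes W$.
\end{lemma}

\begin{proof}
a) The monomials are common eigenvectors of the commuting operators $x_i\partial_{x_i}$, with pairwise different systems of eigenvalues. So the submodule contains each $\varphi_f(f)$. Repeated differentiation takes $f$ to a non-zero constant and, if $f\neq1$, also to a non-zero multiple of a variable $x$. Finally $(g\partial_x)(x)=g$ for all $g\in X$.

b) Let $u,v\in A$. The derivation $u\partial_y$ sends $y\otimes y'$ to $u\otimes y'$, and $v\partial_{y'}$ sends $u\otimes y'$ to $v\partial_{y'}(u)\otimes y'+u\otimes v$.
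\end{proof}

\section{Constructing the Lie algebra}\label{constr}

Fix an integer $r\geq20$ and put $\ell=r(p-1)$. We choose first some combinatorial data, then the alphabet, and then the generators. The relations are chosen last, in Section \ref{fp}.

\subsection{The combinatorial data}

Let $\Omega$ be the finite set of non-associative monomials $\omega$ of degree $1\leq|\omega|\leq\ell$ in $2\ell+5$ ordered letters, and let
$$\Pi=\{(\omega,i)\mid \omega\in\Omega,\ 1\leq i\leq|\omega|\}$$
be the set of places in these monomials. Put $q=2\ell+|\Pi|$ and identify $\Pi$ with $\{2\ell+1,\ldots,q\}$. Consider the set of $2q+1$ symbols
$$\Sigma=\{\rho,\ a_1,\ldots,a_q,\ b_1,\ldots,b_q\}.$$
The index $q+1$ is always read as $1$.

We define maps $\iota_0,\ldots,\iota_q:\Pi\to\Sigma$. For $1\leq j\leq q$ substitute for the $2\ell+5$ letters, in order, the symbols
\begin{equation}\label{list}
\rho,\ a_1,\ b_1,\ldots,b_{2\ell},\ a_j,\ a_{j+1},\ b_j,
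\end{equation}
and let $\iota_j(\omega,i)$ be the symbol that then stands in the $i$-th place of $\omega$. Only the last three entries of (\ref{list}) depend on $j$. Finally put
$$\iota_0(\pi)=b_\pi\quad\hbox{for }\pi\in\Pi .$$

\subsection{The alphabet}

Let $X=O_n$, where $n$ is large enough for $X$ to have the following distinct variables:
$$\alpha_i,\ \beta_i,\ \gamma_i\ \ (1\leq i\leq r);\qquad y,\ y';$$
$$x_{j,s}\ \ (1\leq j\leq q,\ s\in\Sigma);\qquad \zeta_{i,j}\ \ (1\leq i\leq\ell,\ 0\leq j\leq q).$$
We write $\partial_{j,s}$ for $\partial/\partial x_{j,s}$. Define the ideals
$$\fm_1=(\alpha_1,\ldots,\alpha_r),\qquad \fm_2=(\beta_1,\ldots,\beta_r),\qquad \fa=\fm_1\fm_2\fn ,$$
and for $1\leq i\leq\ell$ put $\mu_i=\alpha_{\lceil i/(p-1)\rceil}\beta_{\lceil i/(p-1)\rceil}$. Then
\begin{equation}\label{nilp}
\fm_1^{\ell+1}=\fm_2^{\ell+1}=0,\qquad \mu_1\cdots\mu_\ell\neq0 .
\end{equation}

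Put $P_i=\prod_{j=0}^q\zeta_{i,j}^{p-1}$. For $0\leq j\leq q$ define monomials of $\fa$ by
$$g_{1,j}=\mu_1\zeta_{1,j},\qquad g_{i,j}=\mu_i\,\zeta_{i,j}\,(P_{i-1}/\zeta_{i-1,j})\quad(2\leq i\leq\ell).$$
We have $g_{i,j}g_{i+1,j'}=0$ for $j\neq j'$, while the products
$$h_j=g_{1,j}\cdots g_{\ell,j}=\mu_1\cdots\mu_\ell\,P_1\cdots P_{\ell-1}\,\zeta_{\ell,j}$$
are distinct non-zero monomials. For $\omega\in\Omega$ of degree $d$ put
$$g_{(\omega,i),j}=g_{i,j}\ \hbox{ if } i<d,\qquad g_{(\omega,d),j}=g_{d,j}g_{d+1,j}\cdots g_{\ell,j}.$$
Then
\begin{equation}\label{select}
g_{(\omega,1),j_1}\cdots g_{(\omega,d),j_d}=
\begin{cases}h_j&\hbox{if } j_1=\cdots=j_d=j,\\ 0&\hbox{if the } j_i \hbox{ are not all equal.}\end{cases}
\end{equation}

\subsection{The generators}\label{gens}

Let $V$ be any finite dimensional subspace of $\WW$ with
\begin{equation}\label{condV}
V\subseteq(\fa\otimes V)\oplus W,
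\end{equation}
for instance $V=0$, and put $Z=V+W$. To each symbol $s\in\Sigma$ we attach a linear map $Z\to\WW$, $z\mapsto s(z)$. We set $\rho(z)=z$ and
\begin{align}
a_j(z)&=\sum_{s\in\Sigma}\alpha_1\beta_1x_{j,s}\otimes s(z) &&(1\leq j\leq q),\label{rec1}\\
b_i(z)&=\sum_{s\in\Sigma}\mu_ix_{i,s}\otimes s(z),\qquad b_{\ell+i}(z)=\sum_{s\in\Sigma}y\mu_ix_{i,s}\otimes s(z) &&(1\leq i\leq\ell),\label{rec2}\\
b_\pi(z)&=\sum_{j=0}^q g_{\pi,j}\otimes \iota_j(\pi)(z) &&(\pi\in\Pi).\label{rec3}
\end{align}
These equations have a unique solution. Indeed, they say that the components in $W$ of the left hand sides vanish, and they express the components in $X^{\otimes (j+1)}\otimes W$ through those in $X^{\otimes j}\otimes W$.

{\bf Let $L$ be the subalgebra of $\WW$ generated by all $s(z)$ with $s\in\Sigma$, $z\in Z$.}

Write (\ref{rec2}) and (\ref{rec3}) uniformly as $b_j(z)=\sum_s f_{j,s}\otimes s(z)$, where $f_{j,s}\in\fa$. Put
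$$\tau=\sum_{j,s}x_{j+1,s}\partial_{j,s}\in W,\qquad \delta=\sum_{j,s}f_{j,s}\partial_{j,s}\in W,\qquad D=\partial_{\alpha_1}\partial_{\beta_1}\in U(W).$$
Since $D\circ a_j(z)=\sum_s x_{j,s}\otimes s(z)$, we have for $f\in X$ and $1\leq j\leq q$
\begin{equation}\label{read}
f\otimes s(z)=(f\partial_{1,s})D\circ a_1(z),
\end{equation}
\begin{equation}\label{copy}
a_{j+1}(z)=\tau\circ a_j(z),\qquad b_j(z)=\delta D\circ a_j(z).
\end{equation}
It will be essential that $\tau$ and $\delta$ do not depend on $j$.

\subsection{First properties of $L$}

Let $F$ be the free non-associative algebra, without unit, on the direct sum of copies of $Z$ indexed by $\Sigma$. Write $s[z]$ for the element $z$ of the copy $s$, write $F_d$ for the component of degree $d$, and $F_{\leq d}=F_1\oplus\cdots\oplus F_d$. A {\bf word} is a product, with any bracketing, of elements $s[z]$, and $|c|$ is the degree of a word $c$. Let
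$$\ev:F\to L,\qquad s[z]\mapsto s(z),$$
be the homomorphism that turns products into brackets.

The formulas (\ref{wreath}), with $cc'$ in place of $[c,c']$, make $(X\otimes F)\oplus W$ a non-associative algebra. We lift $\psi$ to a homomorphism
$$\Psi:F\to(X\otimes F)\oplus W$$
as follows. On $a_j[z]$ and $b_j[z]$ it is given by (\ref{rec1})--(\ref{rec3}) with $s[z]$ in place of $s(z)$. If $z=w+\sum_ff\otimes z_f$, then $\Psi(\rho[z])=w+\sum_ff\otimes\rho[z_f]$. By (\ref{condV}) this makes sense and $\Psi(F_1)\subseteq(\fa\otimes F_1)\oplus W$.

\begin{lemma}\label{contract}
With the convention $\fn^i=X$ for $i\leq0$,
$$\Psi(F_d)\subseteq W\oplus(\fa^d\otimes F_d)\oplus\bigoplus_{1\leq e<d}\fn^{4e-d}\otimes F_e .$$
In particular $\Psi(F_d)\subseteq W\oplus(X\otimes F_{\leq d-1})$ if $d>\ell$.
\end{lemma}

\begin{proof}
Use induction on $d$, noting that $\fa^d\subseteq\fn^{4d-d}$. Expand $\Psi(c)\Psi(c')$, where $|c|+|c'|=d$. In a product of two tensor terms the coefficients are multiplied. In a product of an element of $W$ and a tensor term the coefficient is differentiated, which lowers the power of $\fn$ by at most one, and the factor that supplies the derivation has degree at least one. The last assertion follows from (\ref{nilp}).
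\end{proof}

\begin{prop}\label{props}
$L$ is a faithful self-similar Lie algebra with properties b)--e) of Theorem A.
\end{prop}

\begin{proof}
b) The generators lie in $(X\otimes L)\rtimes W$, hence so does $L$. Conversely $L$ contains $W$, and by (\ref{read}) it contains the elements $f\otimes s(z)$, which generate $X\otimes L$. So $L=(X\otimes L)\rtimes W$. In particular $L$ is recurrent. It contains all partial derivatives of $X^{\otimes j}$, so it is transitive, and it is regularly branched with $K=L$.

c) Put $L(d)=\ev(F_{\leq d})$. By Lemma \ref{contract} we have $S(L(d))\subseteq L(d)$ for all $d$, and $S(L(d))\subseteq L(d-1)$ for $d>\ell$.

d) We adapt the argument of \cite[Proposition 3.8]{Bartholdi}. Since $[W,W]=W$ and $W(X)=X$, the algebra $L$ is perfect. So the ideals $L_j=X^{\otimes j}\otimes L$ are perfect. They have finite codimension and zero intersection. Let $I\neq0$ be an ideal and let $j$ be maximal with $I\subseteq L_j$. We show by induction on $j$ that $I=L_j$.

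If $j=0$, then $I$ maps onto the simple algebra $W$, so it contains an element $c\in\partial_y+X\otimes L$. For $e,e'\in L$ we have
$$[y\otimes e',[c,\xi\otimes e]]=y\partial_y(\xi)\otimes[e',e]=-\xi\otimes[e',e].$$
Hence $I$ contains $\xi\otimes L$, and therefore $X\otimes L$. Thus $I=L$.

If $j>0$, the weight decomposition gives $I=\bigoplus_ff\otimes I_f$ with ideals $I_f\subseteq L_{j-1}$. One of them is not contained in $L_j$, so it equals $L_{j-1}$ by induction. Differentiating, we get $1\otimes L_{j-1}\subseteq I$. Then $L_j=[X\otimes L_{j-1},1\otimes L_{j-1}]\subseteq I$.

e) Put $C=n(p-1)$. The right hand side of (\ref{read}) has degree $4$. Together with Lemma \ref{contract} this gives
$$X\otimes L(d)\subseteq L(4d),\qquad L(4d+C)\subseteq W\oplus (X\otimes L(d+C)).$$
So $\dim L(4^j)$ lies between two positive constant multiples of $p^{nj}$, and the Gelfand--Kirillov dimension is $\log_4p^n$.
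\end{proof}

\section{Finite presentation of the Lie algebra}\label{fp}

\begin{theorem}\label{main}
The Lie algebra $L$ of Section \ref{gens} is finitely presented.
\end{theorem}

We define a finitely presented Lie algebra $G$ that maps onto $L$. We then reproduce inside $G$ the operations $c\mapsto f\otimes c$ and $c\mapsto f\otimes g\otimes c$ of $L$. At the end we show that the kernel of $G\to L$ is finitely generated as an ideal.

\subsection{The relations}

Let $E=\bigoplus_{\omega\in\Omega}Z^{\otimes|\omega|}$. For $0\leq j\leq q$ define a linear map $E\to F$, $t\mapsto t^{(j)}$, which on the summand of $\omega$ is given by
$$z_1\otimes\cdots\otimes z_d\ \mapsto\ \omega\big(\iota_j(\omega,1)[z_1],\ldots,\iota_j(\omega,d)[z_d]\big).$$
Here $\omega(c_1,\ldots,c_d)$ denotes the product of $c_1,\ldots,c_d$, in this order, with the bracketing of $\omega$. Put
$$\mathcal R=\{t\in E\mid \ev(t^{(j)})=0\hbox{ for } 1\leq j\leq q\}.$$
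Let $G$ be the Lie algebra generated by the vector space $F_1$ subject to the relations
\begin{equation}\label{rel}
t^{(j)}=0\qquad(t\in\mathcal R,\ 0\leq j\leq q).
\end{equation}
Note that $j=0$ is included. Since $F_1$ and $E$ are finite dimensional, $G$ is finitely presented. We write $\bar c$ for the image in $G$ of $c\in F$, and we omit the bar on generators.

Call an element of $G$ {\bf short} if it is the image of an element of $F_{\leq\ell}$ that involves only the symbols $\rho,a_1,b_1,\ldots,b_{2\ell}$.

\begin{lemma}\label{short}
a) The map $\ev$ induces an epimorphism $G\to L$.

b) Two short elements with the same image in $L$ are equal. In particular $w\mapsto\rho[w]$ is a homomorphism $W\to G$, through which we let $W$ act on $G$.

c) In $G$ we have $a_{j+1}[z]=\tau\circ a_j[z]$ and $b_j[z]=\delta D\circ a_j[z]$ for $1\leq j\leq q$.
\end{lemma}

\begin{proof}
a) Let $t\in\mathcal R$. By (\ref{rec3}) and (\ref{select}),
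$$\ev(t^{(0)})=\sum_{j=0}^qh_j\otimes\ev(t^{(j)})=h_0\otimes\ev(t^{(0)}).$$
So $\ev(t^{(0)})$ lies in $X^{\otimes i}\otimes\WW$ for every $i$, and is zero.

b) An element of $F_{\leq\ell}$ in the first $2\ell+2$ symbols of (\ref{list}) equals $t^{(j)}$ for a single $t\in E$ and all $j\geq1$. If it vanishes in $L$, then $t\in\mathcal R$.

c) Fix $z$. Each of the two relations has degree at most $4$ and, by the form of (\ref{list}), reads $t^{(j)}=0$ for some $t\in E$ independent of $j$. By (\ref{copy}), $t\in\mathcal R$.
\end{proof}

\subsection{The first level}

For $f\in X$ and $c\in F$ we define $f\cdot c\in G$, bilinearly, by
\begin{equation}\label{dot}
f\cdot s[z]=(f\partial_{1,s})D\circ a_1[z],\qquad f\cdot(cc')=[f\cdot c,\ 1\cdot c'].
\end{equation}
This is well defined because $F$ is free. By (\ref{read}) the image of $f\cdot c$ in $L$ is $f\otimes\ev(c)$. The element $f\cdot s[z]$ has degree $4$ in the symbols $\rho$ and $a_1$. So Lemma \ref{short} b) gives
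\begin{equation}\label{equiv1}
w\circ(f\cdot c)=w(f)\cdot c\qquad(w\in W)
\end{equation}
for $c\in F_1$. It follows for all $c$ by induction on the degree, since $W$ annihilates $1\cdot c'$. Define a linear map
$$\Theta:(X\otimes F)\oplus W\to G,\qquad \Theta(f\otimes c)=f\cdot c,\quad\Theta(w)=\rho[w].$$

\begin{lemma}\label{genrec}
We have $s[z]=\Theta\Psi(s[z])$ in $G$ for all $s\in\Sigma$ and $z\in Z$.
\end{lemma}

\begin{proof}
For $s=\rho$ and $s=a_1$ both sides are short and agree in $L$. The other cases follow from the case $s=a_1$ by Lemma \ref{short} c) and (\ref{equiv1}).
\end{proof}

For $d\geq2$ consider the statement
\begin{equation}\tag{$B_d$}
[f\cdot c,\ g\cdot c']=fg\cdot(cc')\quad\hbox{for all } f,g\in X\hbox{ and all words with } |c|+|c'|\leq d .
\end{equation}
We regard $(B_1)$ as vacuous. If $(B_d)$ holds, then for $c_1,\ldots,c_d\in F_1$ and any bracketing $\omega$ of $d$ factors,
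\begin{equation}\label{multi}
\omega(f_1\cdot c_1,\ldots,f_d\cdot c_d)=(f_1\cdots f_d)\cdot\omega(c_1,\ldots,c_d).
\end{equation}

\begin{lemma}\label{Bl}
$(B_\ell)$ holds.
\end{lemma}

\begin{proof}
Let $2\leq d\leq\ell$ and assume $(B_{d-1})$. Let $c,c'$ be words with
$$cc'=\omega(s_1[z_1],\ldots,s_d[z_d]).$$
By (\ref{rec2}) and the $X$-bilinearity of the bracket of $X\otimes L$, the two sides of
$$\omega\big(b_{\ell+1}[z_1],b_2[z_2],\ldots,b_d[z_d]\big)=\omega\big(b_1[z_1],\ldots,b_{d-1}[z_{d-1}],b_{\ell+d}[z_d]\big)$$
agree in $L$. They are short, so the equality holds in $G$. By Lemma \ref{genrec} we may substitute
$$b_i[z]=\sum_s\mu_ix_{i,s}\cdot s[z],\qquad b_{\ell+i}[z]=\sum_sy\mu_ix_{i,s}\cdot s[z].$$

Now we act on both sides with elements of $W$, using (\ref{equiv1}). For $1\leq m\leq r$ let $e_m\leq p-1$ be the number of $i\leq d$ with $\mu_i=\alpha_m\beta_m$. The operator $\prod_m\partial_{\alpha_m}^{e_m}\partial_{\beta_m}^{e_m}$ erases all the $\mu_i$ and multiplies both sides by $\prod_m(e_m!)^2\neq0$. Next apply $\partial_{i,s_i}$ for $2\leq i\leq d$, and then $y'\partial_{1,s_1}$. Each of these acts on one argument only and leaves one term of its sum. We obtain
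\begin{multline*}
\omega\big(yy'\cdot s_1[z_1],\,1\cdot s_2[z_2],\ldots,1\cdot s_d[z_d]\big)\\
=\omega\big(y'\cdot s_1[z_1],\,1\cdot s_2[z_2],\ldots,1\cdot s_{d-1}[z_{d-1}],\,y\cdot s_d[z_d]\big).
\end{multline*}
The first argument belongs to $c$ and the last one to $c'$. So by $(B_{d-1})$ and (\ref{dot}) this says that $yy'\cdot(cc')=[y'\cdot c,y\cdot c']$. Thus the homomorphism of $W$-modules
$$X\otimes X\to G,\qquad f\otimes g\mapsto[f\cdot c,g\cdot c']-fg\cdot(cc')$$
vanishes on $y'\otimes y$. By Lemma \ref{modules} b) with $R=k$ it is zero.
\end{proof}

The next proposition is the step where the presentation reproduces itself.

\begin{prop}\label{sigma}
There is an endomorphism $\sigma$ of $G$ with $\sigma(\bar c)=1\cdot c$ for all $c\in F$.
\end{prop}

\begin{proof}
By (\ref{dot}), the map $c\mapsto1\cdot c$ is a homomorphism from $F$ to the Lie algebra $G$. We must show that it annihilates the relations (\ref{rel}). Let $t\in\mathcal R$. By Lemma \ref{genrec} we have $b_\pi[z]=\sum_jg_{\pi,j}\cdot\iota_j(\pi)[z]$ for $\pi\in\Pi$. Substitute this into $t^{(0)}$, which has degree at most $\ell$. By Lemma \ref{Bl}, (\ref{multi}) and (\ref{select}),
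$$0=\overline{t^{(0)}}=\sum_{j=0}^qh_j\cdot t^{(j)} .$$
The $h_j$ are distinct monomials, so Lemma \ref{modules} a) gives $1\cdot t^{(j)}=0$ for $0\leq j\leq q$.
\end{proof}

\subsection{The second level}

Let $A=X\otimes X$. The Lie algebra $X\otimes W$ acts on $A$ by derivations, namely $(f\otimes w)(f'\otimes g)=ff'\otimes w(g)$. By Lemma \ref{short} b), applied in degree $8$, the map
\begin{equation}\label{XW}
X\otimes W\to G,\qquad f\otimes w\mapsto f\cdot\rho[w]
\end{equation}
is a homomorphism. We let $X\otimes W$ act on $G$ through it. For $u\in A$ and $c\in F$ define $u*c\in G$, bilinearly, by
$$(f\otimes g)*s[z]=\big[f\cdot\rho[g\partial_{1,s}],\ \sigma(D\circ a_1[z])\big],\qquad u*(cc')=[u*c,\ 1*c'].$$
The image of $u*c$ in $L$ is $u\otimes\ev(c)$, and comparison with (\ref{dot}) shows that
\begin{equation}\label{shift}
(1\otimes g)*c=\sigma(g\cdot c).
\end{equation}
The element $u*s[z]$ has degree $16$ in the symbols $\rho$ and $a_1$. Since $\ell\geq20$, Lemma \ref{short} b) gives
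\begin{equation}\label{equiv2}
[f\cdot\rho[w],\ u*c]=\big((f\otimes w)(u)\big)*c
\end{equation}
for $c\in F_1$. As before, this extends to all $c$ by induction. For $f\in X$ define a linear map
$$\Theta_f:(X\otimes F)\oplus W\to G,\qquad\Theta_f(g\otimes c)=(f\otimes g)*c,\quad\Theta_f(w)=f\cdot\rho[w].$$

\begin{lemma}\label{twolevel}
Let $e,e'$ be words with $|e|+|e'|=d$ and let $u,v\in A$. Then
\begin{equation}\label{bil2}
[u*e,\ v*e']=uv*(ee')
\end{equation}
in each of the following cases:

1. $(B_d)$ holds;

2. $(B_{d-1})$ holds, $d>\ell$, $u\in X\otimes\fa^{|e|}$ and $v\in X\otimes\fa^{|e'|}$.
\end{lemma}

\begin{proof}
1. By (\ref{equiv2}), the difference of the two sides defines a homomorphism of $X\otimes W$-modules $A\otimes A\to G$. Applying $\sigma$ to $(B_d)$ and using (\ref{shift}), we see that it vanishes at $u=1\otimes y$, $v=1\otimes y'$. By Lemma \ref{modules} b) with $R=X$ it is zero.

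2. By (\ref{nilp}) we have $uv=0$, so we must show that $u*e$ and $v*e'$ commute. Since $d\geq3$, we may assume by symmetry that $e'=e_1e_2$ is a product of two words. By linearity we may assume that $v=v_1v_2$ with $v_i\in X\otimes\fm_i^{|e'|}$. Then $uv_i\in X\otimes\fm_i^d=0$. Case 1, in degrees less than $d$, gives
$$v*e'=[v_1*e_1,\ v_2*e_2],\qquad [u*e,\ v_i*e_i]=uv_i*(ee_i)=0\quad(i=1,2).$$
The Jacobi identity finishes the proof.
\end{proof}

\begin{prop}\label{all}
$(B_d)$ holds for every $d$. Furthermore, for all $c\in F$ and $f\in X$,
\begin{equation}\label{expand2}
f\cdot c=\Theta_f\Psi(c)
\end{equation}
and
\begin{equation}\label{expand1}
\bar c=\Theta\Psi(c).
\end{equation}
\end{prop}

\begin{proof}
We prove $(B_d)$, together with (\ref{expand2}) for $c\in F_d$, by induction on $d$. For $d=1$ both sides of (\ref{expand2}) are short and agree in $L$.

Let $c,c'$ be words with $|c|+|c'|=d$. We claim that
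\begin{equation}\label{claim}
[\Theta_f\Psi(c),\ \Theta_g\Psi(c')]=\Theta_{fg}\big(\Psi(c)\Psi(c')\big).
\end{equation}
Expand $\Psi(c)$ and $\Psi(c')$ as in Lemma \ref{contract} and compare the two sides term by term. For two terms in $W$ use the homomorphism (\ref{XW}). For one term in $W$ and one tensor term use (\ref{equiv2}). For two tensor terms $f'\otimes e$ and $g'\otimes e'$ we need (\ref{bil2}) with $u=f\otimes f'$ and $v=g\otimes g'$. If $|e|+|e'|<d$ or $d\leq\ell$, then case 1 of Lemma \ref{twolevel} applies, by induction or by Lemma \ref{Bl}. Otherwise $d>\ell$, $|e|=|c|$ and $|e'|=|c'|$. Then $f'\in\fa^{|e|}$ and $g'\in\fa^{|e'|}$, so case 2 applies. This proves (\ref{claim}).

By the inductive hypothesis, (\ref{claim}) reads
$$[f\cdot c,\ g\cdot c']=\Theta_{fg}\Psi(cc').$$
For $g=1$ this is (\ref{expand2}) for $cc'$. Hence the right hand side equals $fg\cdot(cc')$ for all $f$ and $g$, which gives $(B_d)$ and completes the induction.

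By (\ref{equiv1}), Lemma \ref{short} b) and the statements $(B_d)$, the map $\Theta$ is a homomorphism of algebras. So (\ref{expand1}) follows from Lemma \ref{genrec}.
\end{proof}

\subsection{The kernel: proof of Theorem \ref{main}}

Let $N$ be the kernel of $\ev$. The kernel of $G\to L$ is its image $\overline N$. For $c\in N$ the element $\Psi(c)$ has no component in $W$, and
$$\Psi(c)=\sum_ff\otimes c_f\quad\hbox{with all } c_f\in N,$$
the sum being over the monomials of $X$. We call the $c_f$ the states of $c$, and we use the notation $S(Y)$ for subspaces $Y$ of $N$ as before. Angle brackets denote the generated ideal of $G$.

\begin{lemma}\label{ideals}
For $c\in N$ we have $\langle\bar c\rangle=\langle\sigma(\overline{c_f})\mid f\hbox{ a monomial}\rangle$.
\end{lemma}

\begin{proof}
By (\ref{expand1}) we have $\bar c=\sum_ff\cdot c_f$. So Lemma \ref{modules} a) gives
\begin{equation}\label{down}
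\sigma(\overline{c_f})=1\cdot c_f\in\langle\bar c\rangle\ \hbox{ for all } f,\qquad X\cdot c_f\subseteq\langle\bar c\rangle\ \hbox{ for } f\neq1.
\end{equation}
This proves one inclusion. The other follows from the same formula for $\bar c$ once we apply to each $c_f$ the assertion
\begin{equation}\label{up}
X\cdot c\subseteq\langle\sigma(\bar c)\rangle\quad\hbox{for every } c\in N.
\end{equation}

We prove (\ref{up}) for $c\in N\cap F_{\leq d}$ by induction on $d$, starting from $F_{\leq0}=0$. Since $\fa\subseteq\fn$, Lemma \ref{contract} shows that the state $c_1$ lies in $F_{\leq d-1}$. By induction and (\ref{down}),
$$X\cdot c_1\subseteq\langle\sigma(\overline{c_1})\rangle\subseteq\langle\bar c\rangle .$$
Thus $y\cdot c_f\in\langle\bar c\rangle$ for every monomial $f$, including $f=1$, and so $\sigma(y\cdot c_f)\in\langle\sigma(\bar c)\rangle$. For $g\in X$, formulas (\ref{expand2}), (\ref{equiv2}) and (\ref{shift}) now give
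\[
g\cdot c=\sum_f(g\otimes f)*c_f=\sum_f\big[g\cdot\rho[f\partial_y],\ \sigma(y\cdot c_f)\big]\in\langle\sigma(\bar c)\rangle .\qedhere
\]
\end{proof}

We can now prove Theorem \ref{main}. The space $N_0=N\cap F_{\leq\ell}$ is finite dimensional, and $S(N_0)\subseteq N_0$ by Lemma \ref{contract}. So the descending chain $S^i(N_0)$ stabilizes at a finite dimensional space $N_\infty$ with $S(N_\infty)=N_\infty$. Put
$$J=\langle\overline{N_\infty}\rangle\subseteq\overline N .$$
The space $N_\infty$ is spanned by states of its own elements. Hence $\sigma(\overline{N_\infty})\subseteq J$ by Lemma \ref{ideals}, and therefore $\sigma(J)\subseteq J$.

Using Lemma \ref{ideals} again, we see that if all states of $c\in N$ have their images in $J$, then $\bar c\in J$. By Lemma \ref{contract}, for every $c\in N$ there is an $i$ with $S^i(kc)\subseteq N_\infty$. Induction on $i$ shows that $\bar c\in J$. Thus $\overline N=J$ and $L\simeq G/J$. As $G$ is finitely presented and $J$ is a finitely generated ideal, $L$ is finitely presented. \qed

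\section{The proofs of Theorem A and Theorem B}\label{AB}

{\bf Proof of Theorem A.} Take $r=20$ and $V=0$ in Section \ref{constr}, and apply Proposition \ref{props} and Theorem \ref{main}. \qed

\medskip
{\bf Proof of Theorem B.} Increasing $\nu$, we may assume that $r=m\nu\geq20$. Put $Y=O_m^{\otimes\nu}\simeq O_r$ and let $\fm$ be the maximal ideal of $Y$. The iterate $\psi^\nu$ is a self-similar structure with alphabet $Y$, and its extended virtual endomorphism is $\theta^\nu$. So conditions 1 and 2 give $\psi^\nu(V)\subseteq(\fm\otimes V)\oplus\Der Y$, and hence
\begin{equation}\label{cube}
\psi^{3\nu}(V)\subseteq(\fm\otimes\fm\otimes\fm\otimes V)\oplus\Der(Y^{\otimes3}).
\end{equation}

Let $X$ be the alphabet of Section \ref{constr} for this $r$. Identify the variables of the three factors of $Y^{\otimes3}$ with the $\alpha_i$, the $\beta_i$ and the $\gamma_i$. Extend derivations of $Y^{\otimes 3}$ to $X$ by letting them annihilate the other variables. Then $\psi^{3\nu}$ becomes a self-similar structure on $H$ with alphabet $X$. It is faithful, because the $H$-module $X^{\otimes j}$ contains $O_m^{\otimes3\nu j}$. By Section \ref{univ} we may regard $H$ as a subalgebra of $\WW$, and then (\ref{cube}) implies (\ref{condV}). The algebra $L$ built from this $V$ contains $V$, hence contains $H$. It has the required properties by Proposition \ref{props} and Theorem \ref{main}. \qed

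\section{Branched Lie algebras and the homological type $FP_{2p-1}$}\label{fpn}

\subsection{A cocycle in characteristic $p$}

If a Lie algebra $M$ is of type $FP_m$, then $H_i(M,k)$ is finite dimensional for $i\leq m$. To produce homology we use the expression $\lambda\wedge(d\lambda)^{p-1}$, familiar from contact geometry and Chern--Simons theory. In characteristic $p$ it is always closed.

\begin{lemma}\label{heis}
Let $M$ be a Lie algebra over $k$. Suppose that $M$ contains Heisenberg subalgebras of dimension $2p-1$ whose centres span an infinite dimensional space. Then $H_{2p-1}(M,k)$ is infinite dimensional.
\end{lemma}

\begin{proof}
For $\lambda\in M^*$ consider the Chevalley--Eilenberg cochain $\kappa_\lambda=\lambda\wedge(d\lambda)^{p-1}$. On any finite dimensional subspace, $d\lambda$ is a sum of decomposable $2$-forms. These commute and have square zero, so $d\kappa_\lambda=(d\lambda)^p=0$.

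Let $u_1,v_1,\ldots,u_{p-1},v_{p-1},c$ be a basis of a Heisenberg subalgebra, where $[u_i,v_i]=c$ and all other pairs of basis elements commute. The chain
$$\eta=u_1\wedge v_1\wedge\cdots\wedge u_{p-1}\wedge v_{p-1}\wedge c$$
is a cycle, since every term of its boundary contains a zero bracket or contains $c$ twice. On this subalgebra $d\lambda=-\lambda(c)\sum_iu_i^*\wedge v_i^*$. Therefore
$$\kappa_\lambda(\eta)=\pm(p-1)!\,\lambda(c)^p .$$

Choose Heisenberg subalgebras with linearly independent central elements $c_1,c_2,\ldots$ and corresponding cycles $\eta_1,\eta_2,\ldots$. Choose $\lambda_i\in M^*$ with $\lambda_i(c_i)=1$ and $\lambda_i(c_j)=0$ for $j\neq i$. Then $\kappa_{\lambda_i}(\eta_j)\neq0$ exactly when $i=j$. So the classes of the $\eta_j$ are linearly independent.
\end{proof}

\subsection{Proof of Theorem C}

Regard $H$ as a subalgebra of $\WW$. Then $X^{\otimes j}\otimes K\subseteq K$ for all $j$.

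\medskip
1. {\it $K$ is not abelian.} Let $0\neq c\in K$. Choose $j$ and $f\in X^{\otimes j}$ with $c(f)\neq0$. In the $X^{\otimes j}$-module $X^{\otimes j}\otimes\WW$ we have
$$[c,f\otimes c]-f\,[c,1\otimes c]=c(f)\otimes c\neq0 .$$
So one of the two brackets is non-zero. Fix $a,b\in K$ with $[a,b]\neq0$.

\medskip
2. {\it Heisenberg subalgebras.} Let $j\geq p$. The truncated polynomial algebra $X^{\otimes j}$ has at least $p$ variables. Choose $p-1$ of them, $t_1,\ldots,t_{p-1}$, and let $\xi_j=\xi^{\otimes j}$ be its top monomial. The elements
$$u_i=t_i\otimes a,\qquad v_i=(\xi_j/t_i)\otimes b,\qquad c_j=\xi_j\otimes[a,b]$$
of $K$ satisfy $[u_i,v_i]=c_j\neq0$, and all other pairs commute. Hence they form a basis of a Heisenberg subalgebra of dimension $2p-1$.

\medskip
3. {\it Conclusion.} A finite dimensional subspace of $\WW$ acts faithfully on $X^{\otimes j}$ for all large $j$, whereas $c_j\neq0$ acts trivially on $X^{\otimes j}$. So the $c_j$ span an infinite dimensional space, and Lemma \ref{heis} applies to every $M\supseteq H$. \qed

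\end{document}
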